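\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mD}{\mathbb D}
\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mH}{\mathbb H}
\newcommand{\tX}{\tilde X}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Isom}{Isom}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Claim}{Claim}

\title{Rigidity of hyperbolic P-manifolds without the simplicity hypothesis.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a hyperbolic P-manifold of dimension at least four in which no codimension one face lies on exactly two chambers. We show that the chambers can be recovered from the topology of the boundary at infinity, whatever the lower strata are. We deduce that $X$ is Mostow rigid, and quasi-isometrically rigid, if and only if its $1$-dimensional stratum does not separate the universal cover. This answers a question of Lafont for all thick P-manifolds.
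\end{abstract}

\section{Introduction.}

Hyperbolic P-manifolds are compact locally $CAT(-1)$ spaces assembled, one dimension at a time, from hyperbolic manifolds with totally geodesic boundary. They were introduced by Lafont \cite{L1}. For simple, thick P-manifolds of dimension three, he showed that the singular set is visible in the topology of the boundary at infinity, and he deduced Mostow and quasi-isometry rigidity. He extended these results to all dimensions $n\geq 3$ in \cite{L2}. Both papers rely on simplicity, that is, on the absence of strata of codimension two. The survey \cite{L3} asks whether this hypothesis can be removed, and \cite{L1} asks, more precisely, whether an empty $1$-dimensional stratum is enough for Mostow rigidity.

Here we remove simplicity and weaken thickness in every dimension $n\geq4$, and we determine exactly which of the resulting spaces are rigid. The rest of this section contains the definitions and statements. Section 2 proves the topological theorem, and Section 3 derives the rigidity results. Section 4 shows that the hypotheses of the topological theorem are needed, and describes the part of Lafont's question that we do not settle.

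\subsection{Hyperbolic P-manifolds.}

\begin{Def}[\cite{L1}]
A \emph{hyperbolic P-manifold} of dimension one is a finite connected metric graph. For $n\geq2$, start with a non-empty compact space $X_{n-1}$ whose components are hyperbolic P-manifolds or closed hyperbolic manifolds of dimension $n-1$. Attach finitely many compact connected hyperbolic $n$-manifolds $W_i$, with non-empty totally geodesic boundary, by a surjection $\rho:\coprod\partial W_i\to X_{n-1}$. On each boundary component, $\rho$ is required to be a locally isometric embedding. The result $X=X_n$, if connected, is a hyperbolic P-manifold of dimension $n$. It is \emph{simple} if $X_{n-2}=\emptyset$, and \emph{thick} if every fiber of $\rho$ has at least three points.
\end{Def}

Write $\tX$ for the universal cover and $\tX_j$ for the preimage of $X_j$. The space $\tX$ is $CAT(-1)$, and the components of each $\tX_j$ are convex \cite[II.11]{BH}. We write $\Lambda(C)\subset\partial^\infty\tX$ for the limit set of a subset $C$.

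\begin{Def}
For $2\leq j\leq n$, a \emph{$j$-piece} is a connected lift to $\tX$ of one of the $j$-manifolds, closed or with boundary, used to build $X$. The $n$-pieces are the \emph{chambers}, their boundary components are the \emph{walls}, and the $(n-1)$-pieces are the \emph{faces}. The \emph{valence} of a face is the number of chambers containing it. We call $X$ \emph{admissible} if no face has valence two.
\end{Def}

Thick P-manifolds are admissible. Admissibility also allows faces of valence one, and it places no condition on the lower strata.

\medskip\noindent{\bf Example.} Let $W$ be a compact hyperbolic $n$-manifold, $n\geq4$, whose totally geodesic boundary is divided into two parts $A$, $A'$ by a closed totally geodesic hypersurface $N$. Such manifolds exist in every dimension \cite{GT}. Let $\Gamma$ be a finite connected bipartite graph, with multiple edges allowed. Take a copy of $A$ for each white vertex and a copy of $A'$ for each black vertex, identify all their boundaries with $N$, and attach a copy of $W$ for each edge. This gives a hyperbolic P-manifold with $X_1=\emptyset$, whose valences are the degrees in $\Gamma$. If $\Gamma$ has more than two vertices, then $X_{n-1}$ is not a manifold.
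\medskip

Lafont detects the singular set by embedding the product of a tripod with a disk in $\partial^\infty\tX$. The embedding comes from three half-spaces of $\mH^n$ that share a wall. Without simplicity these half-spaces need not exist. In the example, a chamber given by a bridge of $\Gamma$ lies in no isometric copy of $\mH^n$, even when $X$ is thick. We therefore use maps out of the boundary.

\begin{Def}
Let $Z$ be a compact metrizable space. An \emph{$m$-collapse} of $Z$ is a continuous surjection $g:Z_0\to S^m$, defined on a connected component $Z_0$ of $Z$, whose fibers are connected and, with countably many exceptions, are single points. A point $p\in Z$ is \emph{$m$-regular} if $\{p\}$ is a fiber of some $m$-collapse.
\end{Def}

\subsection{Statement of results, outlines of proofs.}

\begin{Thm}\label{main}
Let $X$ be an admissible hyperbolic P-manifold of dimension $n\geq4$. A point of $\partial^\infty\tX$ is $(n-1)$-regular if and only if it lies in the limit set of a chamber and not in the limit set of any wall. The limit sets of the chambers are the closures of the path components of the set of $(n-1)$-regular points.

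Consequently, every homeomorphism between the boundaries of two such spaces takes limit sets of chambers to limit sets of chambers, and limit sets of walls to limit sets of walls.
\end{Thm}

For simple, thick P-manifolds the last assertion is due to Lafont \cite{L1,L2}. The main step in our proof is that every collapse is constant on the limit set of every face. For valence at least three, we slide a very small copy of the graph $K_{3,3}$ along the face and use a parametrized form of van Kampen's obstruction \cite{vK}. For valence one, we use a separating disk and Borsuk's separation theorem.

Projecting the boundary to the sphere of a single chamber is an idea of \cite{L1}, and collapsing the peripheral spheres of a Sierpi\'nski carpet is classical \cite{Ca}. Van Kampen's obstruction has been applied to groups, in a different way, in \cite{BKK}. Margolis \cite{Ma} proves quasi-isometry invariance of splittings over coarse Poincar\'e duality groups that separate into three or more parts. We do not need walls to separate in that way.

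\begin{Thm}[Mostow rigidity]\label{mostow}
For an admissible hyperbolic P-manifold $X$ of dimension $n\geq4$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\tX-\tX_1$ is connected.
\item[(ii)] For every admissible hyperbolic P-manifold $X'$ of dimension $n$, every isomorphism $\pi_1(X)\to\pi_1(X')$ is induced, up to conjugation, by a unique isometry $X\to X'$.
\item[(iii)] $\Out(\pi_1(X))$ is finite.
\end{enumerate}
\end{Thm}

Condition (i) holds when $X_1=\emptyset$. In dimension three, an empty $1$-dimensional stratum means that $X$ is simple, which is the case treated in \cite{L1}. So Lafont's question has an affirmative answer in the thick case.

\begin{Cor}
Thick hyperbolic P-manifolds of dimension $n\geq3$ with empty $1$-dimensional stratum are Mostow rigid: every isomorphism between the fundamental groups of two of them is induced by an isometry.
\end{Cor}

\begin{Thm}[Quasi-isometry rigidity]\label{qi}
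Let $X$, $X'$ be admissible hyperbolic P-manifolds of dimension $n\geq4$. If $\tX-\tX_1$ is connected, then every quasi-isometry $\tX\to\tX'$ is at bounded distance from a unique isometry. In that case every finitely generated group quasi-isometric to $\pi_1(X)$ maps, with finite kernel, onto a discrete cocompact subgroup of $\Isom(\tX)$. If $\tX-\tX_1$ is disconnected, then some quasi-isometry of $\tX$ is not at bounded distance from any isometry.
\end{Thm}

The passage from Theorem \ref{main} to these results follows the plan of \cite{L1}. One finds an isometry on each chamber and then glues. The isometries can disagree only along $\tX_1$, and when $\tX_1$ separates, a Dehn twist shows that rigidity fails.

\section{The main theorem.}

Put $m=n-1$ and $Z=\partial^\infty\tX$. We begin with the geometry of $\tX$.

Each $j$-piece $c$ is convex. It is isometric to $\mH^j$, or to a region of $\mH^j$ bounded by hyperplanes with disjoint closures at infinity. We write $\Int c$ for $c$ minus these hyperplanes. The piece $c$ is the closed convex hull of the geodesic lines that it contains. Its stabilizer acts minimally on the infinite set $\Lambda(c)$.

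The chambers and the components of $\tX_{n-1}$ are glued along the walls in the pattern of a tree. For a wall $H$ of a chamber $w$, let $D(w,H)$ be the component of $\tX-\Int w$ containing $H$. These sets are closed and convex, and for fixed $w$ they are pairwise disjoint. A ray starting in $\Int w$ either stays in $w$ or eventually stays in one of them. All of this also applies to each component of $\tX_j$, $j\geq 2$, in place of $\tX$.

\begin{Lem}\label{geom}
Let $X$ be a hyperbolic P-manifold of dimension at least two.
\begin{enumerate}
\item[(a)] For $j\geq3$, each boundary hyperplane of a $j$-piece is divided into $(j-1)$-pieces by a locally finite family of disjoint hyperplanes. A chamber containing an interior point of a piece contains that piece.
\item[(b)] There is $\delta>0$ such that any two disjoint sets, each a piece or a component of $\tX_1$, are more than $2\delta$ apart. If $C$, $C'$ are convex unions of such sets, then $\Lambda(C)\cap\Lambda(C')=\Lambda(C\cap C')$.
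\item[(c)] The set $\Lambda(D(w,H))-\Lambda(H)$ is open and closed in $Z-\Lambda(H)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Let $H\cong\mH^{j-1}$ be the hyperplane and let $c$ be a $(j-1)$-piece. Then $H\cap\Int c$ is closed in $\Int c$, and it is open by invariance of domain. So $c\subset H$ whenever this set is non-empty. Since $H\cap\tX_{j-2}$ is nowhere dense in $H$, and the pieces are locally finite, $H$ is a union of $(j-1)$-pieces. Their boundary hyperplanes cannot cross, since none of them enters the interior of such a piece. The second assertion follows by descending induction on dimension.

(b) These sets form a locally finite closed family, invariant under a cocompact group. This gives $\delta$. If $C$ and $C'$ meet, the formula follows by considering rays from a common point. If they do not, it follows because asymptotic rays in a $CAT(-1)$ space come arbitrarily close.

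(c) The sets $D(w,H)$ and $(\tX-D(w,H))\cup H$ are closed and convex. They cover $\tX$ and meet in $H$. So their limit sets cover $Z$ and meet in $\Lambda(H)$.
\end{proof}

From now on $n\geq4$. We call the sets $\Lambda(H)\cong S^{m-1}$ the \emph{wall spheres}. For a chamber $w$, let $\Lambda^\circ(w)$ be $\Lambda(w)$ minus the spheres of the walls of $w$. This set misses every $\Lambda(D(w,H))$, so it misses all wall spheres and the limit sets of all other chambers.

A family of sets is \emph{null} if, for each $\epsilon>0$, only finitely many members have diameter at least $\epsilon$. The next lemma is a standard shrinking result (see \cite{Da}). We include the proof because we need a version with boundary.

\begin{Lem}\label{shrink}
Let $B$ be $S^m$ or a closed round ball in $S^m$. Consider a null family of disjoint sets, each a closed round $m$-ball in the interior of $B$ or a closed round $(m-1)$-ball in $\partial B$. Let $\pi$ be the quotient map collapsing each member to a point. Then $\pi(B)$ is homeomorphic to $B$, with boundary $\pi(\partial B)$.
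\end{Lem}

\begin{proof}
It suffices to show that $\pi$ is a uniform limit of homeomorphisms. By Bing's criterion \cite{Da}, this holds if for each $\epsilon>0$ there is a homeomorphism $h$ of $B$ such that $\pi h$ is $\epsilon$-close to $\pi$ and the $h$-image of every member has diameter less than $\epsilon$.

Give the finitely many members of diameter at least $\epsilon$ disjoint open neighborhoods whose $\pi$-images have diameter less than $\epsilon$. Working inside these neighborhoods, shrink each such member in finitely many steps, replacing the current ball by a slightly smaller concentric one at each step. A step can be realized by a homeomorphism that moves points less than $\epsilon/4$ and is supported in any prescribed neighborhood of the current ball. The current family is null and disjoint. So we can choose the support so that every other member meeting it has diameter less than $\epsilon/2$. After the step these members have diameter less than $\epsilon$. Let $h$ be the composition of all the steps.
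\end{proof}

The \emph{book} $B_k$ consists of $k$ closed $m$-balls, its \emph{pages}, with their boundaries identified to one sphere $\Sigma\cong S^{m-1}$.

\begin{Lem}\label{quot}
\begin{enumerate}
\item[(a)] For each chamber $w$ there is a continuous surjection $g_w:Z\to S^m$ whose fibers are the points of $\Lambda^\circ(w)$ and the sets $\Lambda(D(w,H))$.
\item[(b)] Let $A$ be a face, and let $w_1,\dots,w_k$ be the chambers containing it. There is a continuous surjection $b:Z\to B_k$ with only countably many fibers that are not points. The one-point fibers lie in $\bigcup\Lambda(w_i)$, and those over $\Sigma$ form a dense subset of $\Lambda(A)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\mathcal D$ be the family of components of $\tX-\Int w$ in case (a), and of $\tX-(\Int A\cup\bigcup\Int w_i)$ in case (b).

We describe $\mathcal D$ in case (b). Let $H_i$ be the wall of $w_i$ containing $A$, and let $Y$ be the component of $\tX_{n-1}$ containing $A$. For a boundary hyperplane $N$ of $A$, let $Y_N$ be the component of $Y-\Int A$ containing $N$. A wall in $Y$ that does not contain $A$ misses $\Int A$, and so lies in a single $Y_N$. Thus $\mathcal D$ consists of the sets $D(w_i,H)$ with $H\neq H_i$, together with one set $D_N$ for each $N$. The set $D_N$ is the union of $Y_N$ with the branches of $\tX$ attached to $Y$ along walls lying in $Y_N$. It meets $w_i$ in the half-space of $H_i$ beyond $N$.

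In both cases $\mathcal D$ is a locally finite family of disjoint convex unions of pieces. Each member meets $w$, respectively $\bigcup w_i$. A convex set far from a basepoint has small visual diameter. Hence the sets $\Lambda(D)$, $D\in\mathcal D$, form a null family, and they cover $Z$ together with $\Lambda(w)$, respectively $\bigcup\Lambda(w_i)$. They are disjoint by Lemma \ref{geom}(b). Let $g_w$, respectively $b$, collapse each of them to a point.

Embed $w$ in $\mH^n$. Then $\Lambda(w)$ is the complement in $S^m$ of open round balls $U_H$, one for each wall, whose closures are disjoint. So $g_w(Z)$ is the sphere $S^m$ with the balls $\overline U_H$ collapsed. Lemma \ref{shrink} gives (a).

Likewise, $b(\Lambda(w_i))$ is obtained from the ball $S^m-U_{H_i}$ by collapsing the other balls $\overline U_H$ and the round $(m-1)$-balls $\Lambda(D_N)\cap\Lambda(H_i)$. By Lemma \ref{shrink} it is a ball, with boundary $b(\Lambda(H_i))=b(\Lambda(A))$. These $k$ balls meet only along their common boundary, so they form a book. The one-point fibers over $\Sigma$ make up $\Lambda(A)-\bigcup_N\Lambda(N)$. This set is non-empty because $\Sigma$ is uncountable. It is dense in $\Lambda(A)$ because it is invariant under $\Stab(A)$.
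\end{proof}

A continuous surjection of compact metric spaces has a continuous inverse over the set of points whose fibers are singletons. In particular, $\Lambda^\circ(w)$ is homeomorphic to the complement of a countable set in $S^m$, and so it is path connected. It is dense in $\Lambda(w)$ by minimality, so $\Lambda(w)$ is connected. We can now prove the easier implication in Theorem \ref{main}.

\begin{Prop}\label{easy}
Every point of $\Lambda^\circ(w)$ is $m$-regular.
\end{Prop}

\begin{proof}
Restrict $g_w$ to the component $Z_0$ of $Z$ containing $\Lambda(w)$. The restriction is still onto. By Lemma \ref{geom}(c), the fiber $Z_0\cap\Lambda(D(w,H))$ is one of two closed sets whose union is $Z_0$ and whose intersection is $\Lambda(H)$. Since the union and the intersection are connected, so is the fiber.
\end{proof}

For the converse, fix an $m$-collapse $g:Z_0\to S^m$. Let $E\subset S^m$ be the countable set of points whose fibers are not singletons. We want to show that $g$ is constant on $\Lambda(A)$ whenever $A$ is a face of valence $k\neq2$ with $\Lambda(A)\subset Z_0$.

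Suppose that it is not. Let $b:Z\to B_k$ be the map of Lemma \ref{quot}(b). We can choose one-point fibers $z_-,z_+\in\Lambda(A)$ of $b$ with $g(z_-)\neq g(z_+)$. Put $a_\pm=b(z_\pm)$. The following lemma lets us lift test objects from the book to $Z_0$.

\begin{Lem}\label{lift}
Let $P\subset B_k$ be compact and nowhere dense, with $a_\pm\in P$ and with $P\cap\Sigma$ nowhere dense in $\Sigma$. There is a homeomorphism $h$ of $B_k$, preserving $\Sigma$ and each page, such that all fibers of $b$ over $h(P)$ are points and the embedding $\iota=b^{-1}h:P\to Z_0$ satisfies $g\iota(a_-)\neq g\iota(a_+)$.
\end{Lem}

\begin{proof}
The group of homeomorphisms preserving $\Sigma$ and each page is completely metrizable. For each $y\in B_k$, the condition $y\notin h(P)$ is open and dense in this group. By Baire's theorem, there is $h$ arbitrarily close to the identity such that $h(P)$ misses the countably many exceptional points of $b$. The image of $\iota$ lies in the connected set $\bigcup\Lambda(w_i)\subset Z_0$. As $h$ tends to the identity, $\iota(a_\pm)$ tends to $z_\pm$.
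\end{proof}

\begin{Prop}\label{thick}
If $A$ has valence at least three and $\Lambda(A)\subset Z_0$, then $g$ is constant on $\Lambda(A)$.
\end{Prop}

\begin{proof}
Suppose not, and choose $a_\pm$ as above. Write $K=K_{3,3}$ and $\Delta=[-1,1]\times\mD^{m-3}$, where $\mD^0$ is a point with empty boundary.

\begin{Claim}
There are embeddings $f_j:\Delta\times K\to Z_0$ and $f:\Delta\to Z_0$ such that $f_j(t,s,x)\to f(t,s)$ uniformly, and $gf(-1,0)\neq gf(1,0)$.
\end{Claim}

Let $T$ be the union of three rays issuing from a point $*$. Three pages of the book, with one point of $\Sigma$ removed, form a copy of $\mR^{m-2}\times\mR\times T$. Choose these coordinates so that $\Delta\subset\mR^{m-2}$ and $a_\pm=((\pm1,0),0,*)$. Embed $K$ in $\mR\times T$ by joining each of $(1,*)$, $(2,*)$, $(3,*)$ by segments to the three points of $\{0\}\times T$ at distance one from $*$. Let $K_j$ be this graph scaled by $1/j$. Applying Lemma \ref{lift} to
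\[
P=\Delta\times\Big(\{(0,*)\}\cup\bigcup_jK_j\Big)
\]
proves the claim.

\medskip
The map $gf$ is not onto. Otherwise the inverse of $g$ would embed a round $(m-1)$-sphere missing $E$ into the $(m-2)$-disk $f(\Delta)$. So we may regard $gf$, and $gf_j$ for large $j$, as maps to $\mR^m$. Choose affine coordinates $(u,v)\in\mR\times\mR^{m-1}$ such that the hyperplane $\{u=0\}$ misses $E$ and $ugf(-1,0)<0<ugf(1,0)$. After shrinking $\mD^{m-3}$ and rescaling, we have
\begin{equation}\label{sign}
ugf(-1,s)<0<ugf(1,s)\qquad\text{for all }s\in\mD^{m-3}.
\end{equation}

Let $K^*\subset K\times K$ be the union of the squares $e\times e'$, where $e$ and $e'$ are disjoint closed edges. This is a closed surface, since the link of each vertex is a circle of length four or six. Put $Q=[-1,1]^2\times\mD^{m-3}$ and $V=\mR\times\mR\times\mR^{m-1}$. Let $\mZ/2$ act on these three spaces by
\[
(x,x')\mapsto(x',x),\qquad (t,t',s)\mapsto(t',t,-s),\qquad (u,u',v)\mapsto(u',u,-v).
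\]
The action on $K^*\times Q$ is free. Define an equivariant map $\Psi_j:K^*\times Q\to V$ by
\[
\Psi_j=\big(u(y),\,u(y'),\,v(y)-v(y')\big),\qquad y=gf_j(t,s,x),\quad y'=gf_j(t',-s,x').
\]
As $j\to\infty$, these maps converge uniformly to the map $\Psi_\infty:Q\to V$ given by the same formula with $y=gf(t,s)$ and $y'=gf(t',-s)$.

\begin{Claim}
The map $\Psi_j$ has no zero, and $\Psi_\infty$ has no zero on $\partial Q$.
\end{Claim}

At a zero, $y=y'$ lies on $\{u=0\}$, so its fiber under $g$ is a single point. For $\Psi_j$ this contradicts the injectivity of $f_j$, because $x\neq x'$. For $\Psi_\infty$ it forces $(t,s)=(t',-s)$. Then $s=0$, and $|t|=|t'|<1$ by \eqref{sign}. This proves the claim.

\medskip
An equivariant map $K^*\times Q\to V$ is a section of a bundle of rank $m+1$ over the compact $(m+1)$-manifold $(K^*\times Q)/(\mZ/2)$. Suppose that it has no zero on the boundary. Then the number of zeros of a transverse perturbation is well defined modulo two. This number depends only on the equivariant homotopy class of the boundary values as a map to $V-\{0\}$. For $\Psi_j$ it is zero, so the next claim gives a contradiction.

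\begin{Claim}
For large $j$, the number of zeros of $\Psi_j$ modulo two is one.
\end{Claim}

For large $j$, the boundary values of $\Psi_j$ are linearly homotopic in $V-\{0\}$ to those of $\Psi_\infty$. Next, compare $\Psi_\infty$ on the $(m-2)$-sphere $\partial Q$ with the linear map
\[
L(t,t',s)=(t,t',(s,0,0)).
\]
The involution has two fixed points on $\partial Q$, namely $\pm(1,1,0)$. By \eqref{sign}, both maps send each of them into the same half of the fixed line of $V$. The other cells of $\partial Q$ are permuted freely, and $V-\{0\}$ is $(m-1)$-connected. So the two maps are equivariantly homotopic on $\partial Q$, as maps to $V-\{0\}$.

Finally, let $\varphi:K\to\mR^2$ be the usual drawing of $K_{3,3}$ with exactly one crossing, which is transverse and involves two disjoint edges. The map
\[
(x,x',t,t',s)\longmapsto\big(t,\,t',\,(s,\varphi(x)-\varphi(x'))\big)
\]
is linearly homotopic to $L$ on the boundary, through maps without zeros. It has exactly one orbit of zeros, and this orbit is transverse. This proves the claim and the proposition.
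\end{proof}

\begin{Prop}\label{free}
If $A$ has valence one and $\Lambda(A)\subset Z_0$, then $g$ is constant on $\Lambda(A)$.
\end{Prop}

\begin{proof}
Suppose not, and choose $a_\pm$ as before. Identify $B_1$ with the one-point compactification of $\mR^{m-1}\times[0,\infty)$, so that $a_\pm=(\pm1,0,\dots,0)$. Let $\Theta_0$ be the closure of the half-hyperplane on which the second coordinate vanishes. Let $f_0(t,r)=(t,r,0,\dots,0,|r|)$ for $(t,r)\in[-1,1]^2$.

Apply Lemma \ref{lift} to the union of $\Theta_0$ and the image of $f_0$. We obtain an $(m-1)$-disk $\Theta\subset Z_0$, a partition $Z_0-\Theta=O_-\sqcup O_+$ into open sets, and a map $f:[-1,1]^2\to Z_0$. The point $f(t,r)$ lies in $O_-$, $\partial\Theta$ or $O_+$ according as $r<0$, $r=0$ or $r>0$. Moreover $gf(-1,0)\neq gf(1,0)$.

\begin{Claim}
There is a continuum $\kappa\subset Z_0$, made of one-point fibers of $g$, which meets both $O_-$ and $O_+$ and satisfies $\kappa\cap\Theta\subset\partial\Theta$.
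\end{Claim}

Choose a continuous function $u:S^m\to\mR$ which has no zero on $E$ and satisfies $ugf(-1,0)<0<ugf(1,0)$. For small $r_0>0$, the function $ugf$ is negative on the left side of $[-1,1]\times[-r_0,r_0]$ and positive on the right side. Its zero set therefore contains a continuum joining the top and bottom sides. Let $\kappa$ be the image of this continuum under $f$. This proves the claim.

\medskip
Choose $p_\pm\in\kappa\cap O_\pm$, and put $F=g(\Theta)$. The fibers of $g$ are connected, so a fiber missing $\Theta$ lies in $O_-$ or in $O_+$. Since $g$ is a closed surjection, this divides $S^m-F$ into two open sets. Thus $F$ separates $g(p_-)$ from $g(p_+)$.

Borsuk's theorem \cite[Chapter VI]{HW} says that a compact subset of $S^m$ separates two points outside it if and only if its inclusion into the complement of those points is not null-homotopic. A map $F\to S^m-g(\kappa)$ has an image that does not separate $g(p_-)$ from $g(p_+)$. It is therefore null-homotopic in the complement of these two points. So the next claim gives a contradiction.

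\begin{Claim}
The inclusion $F\to S^m$ is a uniform limit of maps $F\to S^m-g(\kappa)$.
\end{Claim}

Identify $\Theta$ with the closed unit ball of $\mR^{m-1}$. Put $C=g(\kappa\cap\Theta)=g(\kappa)\cap F$. The inverse of $g$ is defined and continuous on $C$, and it extends to a map $r_1:F\to\Theta$.

Fix $0<\epsilon<1$. By compactness there is $\eta>0$ such that $|r_1(g(x))-x|\leq\epsilon$ whenever $x\in\Theta$ and $d(g(x),C)\leq\eta$. We may assume that no point of $E$ is at distance exactly $\eta$ from $C$. Let
\[
F_\eta=\{y\in F:d(y,C)\leq\eta\},\qquad F'=\{y\in F:d(y,C)=\eta\}.
\]
On $F'$ the map $g^{-1}-r_1$ is defined and continuous, and has norm at most $\epsilon$. Extend it over $F_\eta$ with the same bound, add $r_1$, and project to the nearest point of $\Theta$. This gives a map $r_2:F_\eta\to\Theta$ equal to $g^{-1}$ on $F'$. Now set
\[
r_3(y)=\Big(1-\epsilon+\epsilon\,\frac{d(y,C)}{\eta}\Big)\,r_2(y).
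\]
Then $r_3=g^{-1}$ on $F'$, and $r_3$ sends $F_\eta-F'$ into the interior of $\Theta$. Also $|r_3(g(x))-x|\leq3\epsilon$ for all $x\in\Theta$ with $g(x)\in F_\eta$.

The map which equals $gr_3$ on $F_\eta$ and the inclusion elsewhere is continuous on $F$. It tends uniformly to the inclusion as $\epsilon\to0$. It misses $g(\kappa)$, because $g^{-1}(g(\kappa))=\kappa$ and $\kappa$ misses the interior of $\Theta$. This proves the claim and the proposition.
\end{proof}

One more lemma is needed. It is the only place in this section where all the lower strata enter.

\begin{Lem}\label{cont}
Let $\kappa\subset Z$ be a continuum with more than one point. If $\kappa$ misses all wall spheres, then $\kappa\subset\Lambda^\circ(w)$ for some chamber $w$.
\end{Lem}

\begin{proof}
We first prove the following by induction on $j$. If $Y$ is a component of $\tX_j$ and $\kappa\subset\Lambda(Y)$, then $j\geq2$ and $\kappa$ meets the limit set of a $j$-piece of $Y$. The case $j=1$ cannot occur, since the boundary of a tree is totally disconnected.

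Let $j\geq2$, and suppose that $\kappa$ misses the limit sets of all $j$-pieces of $Y$. Consider the line joining two points of $\kappa$. If it met the interior of a $j$-piece, its endpoints would lie beyond two different boundary hyperplanes of that piece. Then Lemma \ref{geom}(c), applied to $Y$, would disconnect $\kappa$. So every such line lies in a component of $\tX_{j-1}$. These components have disjoint limit sets, so $\kappa$ lies in the limit set of one of them. By induction $\kappa$ meets the limit set of a $(j-1)$-piece. Since the attaching maps are surjective, that piece lies in a $j$-piece of $Y$. This is a contradiction.

Taking $j=n$, we see that $\kappa$ meets some $\Lambda^\circ(w)$. By Lemma \ref{geom}(c) it meets no $\Lambda(D(w,H))$. So it lies in $\Lambda^\circ(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g:Z_0\to S^m$ be an $m$-collapse, and let $H$ be a wall whose sphere meets $Z_0$. Then $\Lambda(H)\subset Z_0$. By Propositions \ref{thick} and \ref{free}, $g$ is constant on the limit set of each face in $H$. By Lemma \ref{geom}(a), any two of these faces are joined by a chain in which consecutive faces share a hyperplane of $H$. Such a hyperplane has non-empty limit set. The limit sets of the faces have dense union in $\Lambda(H)$, because the union is invariant under a cocompact group of isometries of $H$. Hence $g$ is constant on $\Lambda(H)$.

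The set $g^{-1}(S^m-E)$ of one-point fibers therefore misses all wall spheres. It is path connected and has more than one point, so by Lemma \ref{cont} it lies in a single $\Lambda^\circ(w)$. Together with Proposition \ref{easy}, this shows that the set of $m$-regular points is $\bigcup_w\Lambda^\circ(w)$.

By Lemma \ref{cont}, the path components of this set are the sets $\Lambda^\circ(w)$, and their closures are the sets $\Lambda(w)$. Finally, $\Lambda(w)-\Lambda^\circ(w)$ is a countable disjoint union of wall spheres. By Sierpi\'nski's theorem \cite{Si}, an interval is not a countable disjoint union of two or more non-empty closed sets. So these spheres are the path components of $\Lambda(w)-\Lambda^\circ(w)$. All these descriptions are invariant under homeomorphisms.
\end{proof}

\section{Applications: rigidity results.}

\subsection{Mostow rigidity and consequences.}

We first examine how chambers meet along $\tX_1$. Recall that pieces have dimension at least two. Call two chambers \emph{adjacent} if they contain a common piece.

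Let $\tau$ be a component of $\tX_1$; it is a tree. On the set of chambers meeting $\tau$, take the equivalence relation generated by containing a common piece that meets $\tau$. Call the equivalence classes the \emph{sheets} at $\tau$. Define a bipartite graph $\mathcal T$ whose vertices are the components of $\tX_1$ and the components of $\tX-\tX_1$. Each sheet at $\tau$ gives an edge, joining $\tau$ to the component of $\tX-\tX_1$ that contains the interiors of its chambers.

\begin{Lem}\label{sheets}
\begin{enumerate}
\item[(a)] A piece that meets $\tau$ meets it in a line, and this line is a boundary component of a $2$-piece contained in the given piece. All chambers in a sheet meet $\tau$ in the same line.
\item[(b)] Two chambers are adjacent if and only if their limit sets share more than two points.
\item[(c)] The graph $\mathcal T$ is a tree. The following are equivalent: $\tX-\tX_1$ is connected; the adjacency graph of the chambers is connected; each component of $\tX_1$ has exactly one sheet.
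\end{enumerate}
\end{Lem}

\begin{proof}
(a) Let $c$ be a $j$-piece meeting $\tau$. The set $c\cap\tau$ is convex, so it lies in one boundary hyperplane of $c$. If $j=2$, it is that boundary line. If $j\geq3$, it misses the interiors of all $(j-1)$-pieces. By Lemma \ref{geom}(a) it then lies in a single $(j-1)$-piece contained in $c$, and we conclude by induction. Two chambers that share a piece meeting $\tau$ both meet $\tau$ in the line of that piece.

(b) The limit set of a piece is infinite. If two chambers share no piece, then their intersection lies in $\tX_1$, by Lemma \ref{geom}(a). By (a) it lies in a line. Now apply Lemma \ref{geom}(b).

(c) Let $\delta$ be as in Lemma \ref{geom}(b), and let $N(\tau)$ be the open $\delta$-neighborhood of $\tau$. These neighborhoods are convex and pairwise disjoint, and a piece meets $N(\tau)$ only if it meets $\tau$. The connected sets $w\cap(N(\tau)-\tau)$, for chambers $w$ meeting $\tau$, form a locally finite closed cover of $N(\tau)-\tau$. Two of them meet exactly when the chambers share a piece that meets $\tau$. So the sheets at $\tau$ correspond to the components of $N(\tau)-\tau$.

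Thus $\mathcal T$ is the graph associated with the open cover of $\tX$ by the sets $N(\tau)$ and the components of $\tX-\tX_1$. Since $\tX$ is simply connected, $\mathcal T$ is a tree. It has just one vertex of the second kind exactly when every vertex $\tau$ has degree one. Finally, the connected sets $w-\tX_1$ form a locally finite closed cover of $\tX-\tX_1$, and two of them meet exactly when the chambers are adjacent.
\end{proof}

A \emph{Schottky set} is the complement in $S^m$, $m\geq2$, of three or more disjoint open round balls. We use the following theorem of Bonk, Kleiner and Merenkov \cite[Theorem 1.1]{BKM}: a quasisymmetric homeomorphism from a Schottky set of measure zero onto a Schottky set is the restriction of a M\"obius transformation. For the case of limit sets, see also Frigerio \cite{Fr}.

\begin{Prop}\label{glue}
Let $X$, $X'$ be admissible hyperbolic P-manifolds of dimension $n\geq4$, with $\tX-\tX_1$ connected. The boundary map $h$ of any quasi-isometry $\tX\to\tX'$ is the boundary map of a unique isometry $\phi:\tX\to\tX'$.
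\end{Prop}

\begin{proof}
By Theorem \ref{main} there is a bijection $w\mapsto w'$ between chambers such that $h(\Lambda(w))=\Lambda(w')$. The map $h$ is quasisymmetric for the visual metrics. On $\Lambda(w)\subset S^m$, the visual metric is bi-Lipschitz to the spherical one. Moreover $\Lambda(w)$ is a Schottky set, and it has measure zero, being the limit set of a convex cocompact group that is not a lattice. So $h$ is M\"obius on $\Lambda(w)$. Passing to convex hulls gives an isometry $\phi_w:w\to w'$ inducing $h$.

An isometric embedding of a piece $c$ in $\tX'$ is determined by its boundary map. Indeed, the image of a line in $c$ is determined by its endpoints. The parametrization of that image is determined by the projection to the line of a third point of $\Lambda(c)$. The set where two isometric embeddings agree is closed and convex, so if it contains all lines of $c$, it is all of $c$. This proves uniqueness of $\phi$. It also shows that $\phi_{w_1}$ and $\phi_{w_2}$ agree on every piece common to $w_1$ and $w_2$.

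Let $x\in w_1\cap w_2$. If $x\notin\tX_1$, then $x$ is interior to a piece, and this piece lies in both chambers. If $x$ lies in a component $\tau$ of $\tX_1$, then by Lemma \ref{sheets}(c) there is only one sheet at $\tau$. So $w_1$ and $w_2$ are joined by a chain of chambers in which consecutive members share a piece meeting $\tau$. By Lemma \ref{sheets}(a), all these pieces contain $x$. In both cases $\phi_{w_1}(x)=\phi_{w_2}(x)$. The maps $\phi_w$ therefore define a map $\phi:\tX\to\tX'$. It is $1$-Lipschitz, since a geodesic segment is covered by finitely many subsegments that lie in chambers.

By Lemma \ref{sheets}(b), the bijection $w\mapsto w'$ is an isomorphism of adjacency graphs. So $\tX'-\tX'_1$ is also connected. The same construction for $h^{-1}$ gives a $1$-Lipschitz inverse of $\phi$. Hence $\phi$ is an isometry. Its boundary map agrees with $h$ on the dense set $\bigcup\Lambda(w)$, and so everywhere.
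\end{proof}

\begin{proof}[Proof of Theorem \ref{mostow}]
Put $G=\pi_1(X)$.

(i)$\Rightarrow$(ii). An isomorphism $\theta:G\to\pi_1(X')$ gives a quasi-isometry whose boundary map is $\theta$-equivariant. Let $\phi$ be the isometry given by Proposition \ref{glue}. For $\gamma\in G$, the isometries $\phi\gamma$ and $\theta(\gamma)\phi$ have the same boundary map, so they are equal. Thus $\phi$ descends to an isometry $X\to X'$ inducing $\theta$. Any other such isometry has a $\theta$-equivariant lift. That lift has the same boundary map as $\phi$, and so equals $\phi$.

(ii)$\Rightarrow$(iii). The group $\Isom(X)$ is compact, and isometries that are close enough are homotopic. So its image in $\Out(G)$ is finite. By (ii), this image is all of $\Out(G)$.

(iii)$\Rightarrow$(i). Suppose that (i) fails. Then some component $\tau$ of $\tX_1$ has at least two sheets. Let $\sigma$ be one of them and let $\ell$ be its line. The line $\ell$ bounds a $2$-piece $c$ contained in a chamber of $\sigma$. It covers a boundary circle of the corresponding surface, and this circle is embedded in $X_1$. Therefore $\Stab(\ell)$ is an infinite cyclic group $\langle\gamma\rangle$ that preserves $c$. It follows that $\Stab(\sigma)=\langle\gamma\rangle$.

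There is a sheet $\sigma'$ at $\tau$ outside the $G$-orbit of $\sigma$. To see this, note that the lines of the sheets cover $\tau$. If all the sheets at $\tau$ were in one orbit, the image of $\tau$ in $X_1$ would be the embedded circle above. Then $\tau=\ell$ and $\Stab(\tau)=\Stab(\sigma)$, so $\sigma$ would be the only sheet.

Collapse all edges of $\mathcal T$ outside the orbit of $\sigma$. This expresses $G$ as an amalgam or an HNN extension over $\langle\gamma\rangle$. Choose chambers $w\in\sigma$ and $w'\in\sigma'$. Their stabilizers fix the two different endpoints of the edge $\sigma$. The Dehn twist of this splitting by $\gamma$ is an automorphism $\theta$ of $G$ which fixes $\Stab(w)$ pointwise and acts on $\Stab(w')$ as conjugation by $\gamma$. It also fixes $\gamma$.

The groups $\Stab(w)$ and $\Stab(w')$ are non-elementary subgroups of the torsion-free hyperbolic group $G$, so they have trivial centralizers. Suppose that $\theta^k$ is inner. The conjugating element centralizes $\Stab(w)$, so $\theta^k$ is the identity. Then $\gamma^k$ centralizes $\Stab(w')$, so $k=0$. Thus $\theta$ has infinite order in $\Out(G)$.
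\end{proof}

Taking $X'=X$ in Theorem \ref{mostow} gives the following.

\begin{Cor}
If $X$ is an admissible hyperbolic P-manifold of dimension $n\geq4$ and $\tX-\tX_1$ is connected, then $\Out(\pi_1(X))\cong\Isom(X)$, and this group is finite.
\end{Cor}

\subsection{Quasi-isometry rigidity.}

\begin{proof}[Proof of Theorem \ref{qi}]
Assume that $\tX-\tX_1$ is connected. Let $q:\tX\to\tX'$ be a quasi-isometry, and let $\phi$ be the isometry given by Proposition \ref{glue}. By cocompactness, each $x\in\tX$ is uniformly close to all three sides of some ideal triangle. By stability of quasi-geodesics, both $q(x)$ and $\phi(x)$ are uniformly close to all three sides of the ideal triangle with the image vertices. So $d(q(x),\phi(x))$ is bounded in terms of $X$, $X'$ and the constants of $q$. Uniqueness follows from Proposition \ref{glue}.

Let $\Pi$ be a finitely generated group quasi-isometric to $\tX$. Left translation in $\Pi$ gives a family of quasi-isometries of $\tX$ with uniform constants. Replace each of them by the isometry with the same boundary map. By uniqueness, this defines a homomorphism $\Pi\to\Isom(\tX)$. By the uniform bound above, an orbit map is at bounded distance from the original quasi-isometry $\Pi\to\tX$. So the action is proper and cocompact. Its kernel is finite and its image is discrete.

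Finally, suppose that $\tX-\tX_1$ is disconnected, and let $\theta$ be the Dehn twist constructed above. If the quasi-isometry induced by $\theta$ were at bounded distance from an isometry, that isometry would be $\theta$-equivariant, since an isometry is determined by its boundary map. It would then descend to $X$. This is impossible, because $\theta$ has infinite order in $\Out(\pi_1(X))$, while the image of $\Isom(X)$ in that group is finite.
\end{proof}

\section{Concluding remarks.}

Neither hypothesis of Theorem \ref{main} can be dropped. If faces of valence two are allowed, then $X$ may be the double of a hyperbolic manifold with totally geodesic boundary. In that case $\partial^\infty\tX$ is a sphere, and every point is regular. The next example concerns the dimension.

\medskip\noindent{\bf Example.} Take a compact hyperbolic $3$-manifold $W$ whose totally geodesic boundary has two components. Glue three copies of $W$ along one of the components. The resulting P-manifold $X$ is admissible. Each copy of $W$ keeps a free boundary component, so $X$ collapses to a $2$-complex. Hence $\partial^\infty\tX$ has dimension one \cite{BM}.

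The group $\pi_1(W)$ does not split over a trivial or cyclic subgroup, and the three copies of it share a surface group. So $\pi_1(X)$ has no such splitting either. By Kapovich--Kleiner \cite{KK}, its boundary is a circle, a Sierpi\'nski carpet or a Menger curve. The boundary contains three carpets glued along a peripheral circle, and hence contains $K_{3,3}$. So it is the Menger curve, which is homogeneous \cite{An}. Thus no topological property distinguishes the points of $\Lambda^\circ(w)$ from the points of the wall spheres.
\medskip

Lafont's question in \cite{L1} is worded without a thickness hypothesis, and we have not answered it in that generality. Two cases remain. The first is dimension three with faces of valence one. The example shows that the topology of the boundary cannot settle this case.

The second is dimension $n\geq4$ with faces of valence two, and it contains a known open problem. In the example of Section 1.1, take $\Gamma$ to be a cycle of length $2d$, with $d\geq2$. Then $X$ is the $d$-fold cyclic cover of the double of $W$, branched over $N$, which is a Gromov--Thurston manifold \cite{GT}. A closed hyperbolic manifold may be regarded as a P-manifold with no singular strata. So Mostow rigidity for all P-manifolds with $X_1=\emptyset$ would imply that $X$ admits no hyperbolic metric. This is conjectured in \cite{Ha}, where it is proved for all but at most one value of $d$.

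\medskip\noindent{\bf Question:} Does the equivalence in Theorem \ref{mostow} hold for all hyperbolic P-manifolds of dimension at least four, with faces of valence two allowed?

\renewcommand{\refname}{Bibliography.}
\end{document}
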